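\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\HH}{{\operatorname{H}}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
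\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Theta groups and the ramified descent problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G12; Secondary 11R34, 14F22, 14G05}
\keywords{Ramified descent, Brauer--Manin obstruction, theta group}

\begin{abstract}
We solve the ramified descent problem of Harari and Demeio for geometrically
connected abelian covers of varieties over number fields. The descent set is a
Brauer--Manin set when inertia generates the group, and an \'etale--Brauer set
in general. An example over $\Q$ shows that it can be empty although there is no
Brauer--Manin obstruction.
\end{abstract}

\maketitle

%****************************************************************************
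\section{Introduction}

We determine which adelic points of a variety survive descent along a ramified
abelian cover. Let $X$ be a smooth, proper, geometrically integral variety over a
number field $K$ with ad\`ele ring $\Ad$. Let $U \subseteq X$ be a dense open
subset, and let $\lambda \in \HH^1(U,A)$ be the class of a torsor $V \to U$ under
a finite commutative $K$-group scheme $A$. The \defi{descent set}
$X(\Ad)^\lambda$ is the closure in $X(\Ad)$ of
\[
	U(\Ad)^\lambda := \{\, (P_v) \in U(\Ad) :
	(\lambda(P_v))_v \text{ comes from } \HH^1(K,A) \,\}.
\]
It is nonempty exactly when some twist of $V$ has an adelic point.

For $U=X$, classical descent theory \cite{CTS87}, \cite[Chapter~6]{Sko01} shows
that this set is cut out by the Brauer classes $\chi \cup \lambda$ for
$\chi \in \HH^1(K,A^\vee)$. In 2019, D.~Harari asked whether for general $U$ it
is cut out by those of these classes that extend to $X$. J.~Demeio~\cite{Dem21}
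showed that it is not. He defined a larger subgroup
$\Br_\lambda X \subseteq \Br X$, which may contain transcendental classes, and
proved that
\begin{equation}
\label{E:inclusion}
	X(\Ad)^\lambda \subseteq X(\Ad)^{\Br_\lambda X}.
\end{equation}
This leaves the problem of deciding whether \eqref{E:inclusion} is an equality,
and of describing the left side if it is not.

We prove that \eqref{E:inclusion} is an equality whenever the inertia groups of
$\lambda$ generate $A$, for instance when $V$ is geometrically connected and
$X_\Kbar$ is simply connected. (See Theorem~\ref{T:fully ramified}.) For any
geometrically connected $V$, we obtain a formula for $X(\Ad)^\lambda$ in terms of
Brauer classes on twists of the maximal \'etale subcover.
(See Theorem~\ref{T:general}.) It follows that ramified descent under a
commutative algebraic group is never stronger than the \'etale--Brauer
obstruction. Earlier positive results for finite groups assume either that
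$A=\mu_n$ or that $V$ is rationally connected: see Remark~\ref{R:earlier}.

The \'etale subcover cannot be avoided. In Theorem~\ref{T:example} we give a
fivefold over $\Q$ and a torsor under $\Z/4\Z \times \Z/2\Z$ for which
\[
	X(\Ad)^\lambda = \emptyset \qquad\text{and}\qquad
	X(\Ad)^{\Br X} \ne \emptyset .
\]
So \eqref{E:inclusion} can be strict, and no other subgroup of $\Br X$ repairs
it.

The difficulty in the problem is that the sets
$\lambda(U(K_v)) \subseteq \HH^1(K_v,A)$ need not be subgroups, so Poitou--Tate
duality does not apply to them. Theorem~\ref{T:cyclic} is a substitute that
allows nonlinear local conditions. Its additional obstructions are the quadratic
connecting maps of certain nonabelian central extensions of~$A$.

%****************************************************************************
\section{Finite Galois modules}
\label{S:modules}

\subsection{Notation}
\label{S:notation}

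Let $\Gamma=\Gal(\Kbar/K)$, and let $A$ be a finite $\Gamma$-module killed by
$n$. Let $A^\vee=\Hom(A,\Kbar^\times)$ and $M=\Hom(\mu_n,A)$. The action on $M$
is $(\sigma c)(\zeta)=\sigma(c(\sigma^{-1}\zeta))$, and evaluation is an
isomorphism $M \otimes \mu_n \to A$.

If $F \supseteq K$ is a field over which $A$ and $\mu_n$ are constant, then
Kummer theory gives $\HH^1(F,A)=M \otimes F^\times$. Suppose that moreover $F$ is
the completion of a number field at a prime $w \nmid n$. For $f \in A$, let
$[f] \in \HH^1(F,A)$ be the unramified homomorphism sending $\Frob_w$ to $f$. If
$u$ is a unit at $w$, and $(u/w) \in \mu_n$ is its $n$th power residue symbol,
then $c \otimes u = [c((u/w))]$.

Now let $F$ be any extension of $K$. A cocycle representing $a \in \HH^1(F,A)$
defines a homomorphism $\Gal(\overline{F}/F) \to A \rtimes \Gamma$. The pullback
of $b \in \HH^2(A \rtimes \Gamma,\Kbar^\times)$ along it is an element
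$b(a) \in \Br F$ depending only on $a$ and $b$. For example, let
$\chi \in \HH^1(K,A^\vee)$, and let $b_\chi$ be its cup product with the
tautological cocycle $A \rtimes \Gamma \to A$. Then $b_\chi(a)=\chi \cup a$.

\subsection{Theta groups}
\label{S:theta}

Let $\Alt(A)$ be the finite group of $\Gamma$-equivariant alternating pairings
$A \times A \to \mu_n$. A \defi{theta group} for $\omega \in \Alt(A)$ is a
central extension of discrete $\Gamma$-groups
\begin{equation}
\label{E:theta}
	1 \to \Kbar^\times \to H \to A \to 1
\end{equation}
whose commutator pairing is $\omega$.

\begin{proposition}
\label{P:theta}
Every $\omega \in \Alt(A)$ has a theta group.
\end{proposition}

\begin{proof}
Write $A$ as a direct sum of cyclic groups with generators $e_i$. Define a
bilinear pairing $\beta$ by $\beta(e_i,e_j)=\omega(e_i,e_j)$ for $i<j$, and
$\beta(e_i,e_j)=1$ otherwise. The $2$-cocycle $\beta$ defines an extension
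\eqref{E:theta} of abstract groups with commutator pairing $\omega$. It remains
to make $\Gamma$ act on $H$.

For $\sigma \in \Gamma$, the quotient of $\sigma \circ \beta$ by
$\beta \circ (\sigma \times \sigma)$ is symmetric. Since $\Kbar^\times$ is
divisible, it is the coboundary of a function $A \to \Kbar^\times$, which we
choose to be locally constant in $\sigma$. This function defines an automorphism
$\tilde\sigma$ of $H$ inducing $\sigma$ on $\Kbar^\times$ and on $A$. The
automorphisms of $H$ inducing the identity on both are the maps
$t_\chi \colon h \mapsto \chi(\bar h) h$ for $\chi \in A^\vee$. Hence
\[
	\tilde\sigma \tilde\tau = t_{u(\sigma,\tau)}\, \widetilde{\sigma\tau}
\]
for a continuous $2$-cocycle $u$ with values in $A^\vee$. Replacing
$\tilde\sigma$ by $t_{\psi(\sigma)}^{-1}\tilde\sigma$ replaces $u$ by $u-d\psi$.
So it suffices to prove that $u=0$ in $\HH^2(K,A^\vee)$.

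Let $\Gamma_v \subseteq \Gamma$ be a decomposition group, let
$a \in A^{\Gamma_v}$, and let $h \in H$ lift $a$. On $\Gamma_v$, the cocycle
$u \cup a$ is the coboundary of
$\sigma \mapsto \tilde\sigma(h)h^{-1} \in \Kbar^\times$. By local duality,
$u|_{\Gamma_v}=d\psi_v$ for some cochain $\psi_v$. Thus
$u \in \Sha^2(K,A^\vee)$.

Let $x$ be a cocycle representing an element of $\Sha^1(K,A)$. Lift it to a
continuous cochain $h \colon \Gamma \to H$, and put
$\epsilon(\sigma,\tau)=h_\sigma\, \tilde\sigma(h_\tau)\, h_{\sigma\tau}^{-1}
\in \Kbar^\times$.
Expanding $h_\rho\, \tilde\rho(h_\sigma)\, \tilde\rho\tilde\sigma(h_\tau)$ in two
ways gives
\[
	\rho(\epsilon(\sigma,\tau))\; \epsilon(\rho,\sigma\tau)
	= \epsilon(\rho,\sigma)\; \epsilon(\rho\sigma,\tau)\;
	u(\rho,\sigma)(\rho\sigma x_\tau),
\]
or, in additive notation, $d\epsilon = u \cup x$. By definition, the
Poitou--Tate pairing of $u$ and $x$ is then
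$\pm\sum_v \inv_v(\epsilon - \psi_v \cup x)$. The automorphisms
$t_{\psi_v(\sigma)}^{-1}\tilde\sigma$ define an action of $\Gamma_v$ on $H$, and
$\epsilon-\psi_v \cup x$ represents the image of $x|_{\Gamma_v}$ under the
resulting connecting map. This image is trivial because $x$ is locally trivial.
So $u$ is orthogonal to $\Sha^1(K,A)$. The pairing is perfect
\cite[Theorem~I.4.10]{Mil06}, so $u=0$.
\end{proof}

\begin{remark}
Theta groups of finite Galois modules, and their relation to global duality, are
studied by A.~Morgan and A.~Smith~\cite{MS21}. We do not claim
Proposition~\ref{P:theta} as new.
\end{remark}

For each $\omega \in \Alt(A)$, fix a theta group $H_\omega$. Let
$b_\omega \in \HH^2(A \rtimes \Gamma,\Kbar^\times)$ be the class of the extension
$H_\omega \rtimes \Gamma$. Then $a \mapsto b_\omega(a)$ is the connecting map of
\eqref{E:theta}. By a theorem of Yu.~Zarhin~\cite{Zar74} (see also
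\cite[Proposition~2.9]{PR11}), it satisfies
\begin{equation}
\label{E:quadratic}
	b_\omega(a+a') - b_\omega(a) - b_\omega(a') = -\omega_*(a \cup a').
\end{equation}

Choose a lift of finite order in $H_\omega$ of each element of $A$. Their
$\Gamma$-orbits generate a finite $\Gamma$-stable subgroup $H'_\omega$ that
surjects onto $A$. Let $N$ be a common multiple of $n$ and of the orders of all
the $H'_\omega$.

\begin{definition}
A finite Galois extension $L/K$ is \defi{large} if it contains $\mu_N$ and
$\Gal(\Kbar/L)$ acts trivially on every $H'_\omega$, and hence on $A$. In this
case, let $\Delta=\Gal(L/K)$, and let $B_L$ be the finite subgroup of
$\HH^2(A \rtimes \Gamma,\Kbar^\times)$ generated by the $b_\chi$ for
$\chi \in \HH^1(\Delta,A^\vee)$ and the $b_\omega$ for $\omega \in \Alt(A)$.
\end{definition}

For the rest of Section~\ref{S:modules}, fix a large $L$. A \defi{split prime} is
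a prime $w \nmid n$ of $L$ lying over a prime $v$ of $K$ that splits completely
in $L$; we then identify $K_v$ with $L_w$. For $c \in M$ and $f \in A$, define
$\langle c,f \rangle_\omega \in \Z/n\Z$ by
$\omega(c(\zeta),f)=\zeta^{\langle c,f\rangle_\omega}$ for all
$\zeta \in \mu_n$.

\begin{lemma}
\label{L:local values}
\hfill
\begin{enumerate}[\upshape (a)]
\item\label{I:unramified}
If $v \nmid n$ is a prime of $K$ unramified in $L$, and $a \in \HH^1(K_v,A)$ is
unramified, then $b(a)=0$ for all $b \in B_L$.
\item\label{I:split}
If $w$ is a split prime and $\pi$ is a uniformizer of $L_w$, then
\[
	\inv_w b_\omega(c \otimes \pi + [f])
	= \pm \tfrac1n \langle c,f \rangle_\omega
\]
for all $c \in M$ and $f \in A$, with a sign that depends only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
A cup product of unramified classes is $0$, so $b_\chi(a)=0$. Since
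$\widehat{\Z}$ is a free profinite group, $a$ lifts to an unramified cocycle with
values in $H'_\omega$, so $b_\omega(a)=0$.
\item
The homomorphism $c \otimes \pi$ is the $\mu_N$-valued Kummer character of $\pi$
followed by a homomorphism $\mu_N \to A$, and the latter lifts to $H'_\omega$.
Thus $b_\omega(c \otimes \pi)=0$. Also $b_\omega([f])=0$ by
\eqref{I:unramified}. Finally, $\omega_*((c \otimes \pi) \cup [f])$ is
$\langle c,f \rangle_\omega$ times the cup product of $\pi$ with the unramified
character sending $\Frob_w$ to $1 \in \Z/n\Z$, and that cup product has invariant
$\pm 1/n$. Now use \eqref{E:quadratic}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Primes with prescribed residue symbols}

For a set $P$ of primes of $L$, let $\nu(P)$ be the limit of
\[
	\sum_{\pp \in P} (\mathrm{N}\pp)^{-1-1/m} \Big/
	\sum_{\pp} (\mathrm{N}\pp)^{-1-1/m}
\]
along a fixed nonprincipal ultrafilter on the positive integers $m$. Then $\nu$
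is a finitely additive probability measure, defined on \emph{all} sets of primes,
that extends Dirichlet density. The split primes have measure~$1$.

\begin{lemma}
\label{L:symbols}
Let $P_1,\ldots,P_r$ be sets of principal split primes with $\nu(P_j)>0$. For
each $j$ and each $\pp \in P_j$, fix a generator $x_j(\pp)$ of $\pp$. Let
$\ell_{ij\delta} \in \mu_n$ be given for all $i<j$ and $\delta \in \Delta$. Then
there exist $\pp_j \in P_j$, lying over distinct primes of $K$, such that
\[
	\left( \delta x_i(\pp_i) / \pp_j \right) = \ell_{ij\delta}
	\qquad\text{for all $i<j$ and $\delta \in \Delta$.}
\]
\end{lemma}

\begin{proof}
Embed $\mu_n$ in $\mathbb{C}^\times$. Let $\pp$ run through an infinite sequence
of elements of $P_1$ lying over distinct primes of $K$. For each such $\pp$ and
each nonzero $m \in (\Z/n\Z)^\Delta$, define
\[
	e_{\pp,m}(\qq)
	= \prod_{\delta} \left( \delta x_1(\pp)/\qq \right)^{m_\delta}
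\]
for all but finitely many primes $\qq$. The elements
$\prod_\delta (\delta x_1(\pp))^{m_\delta}$ are distinct in
$L^\times/L^{\times n}$, as their valuations show. By the Chebotarev density
theorem, the functions $e_{\pp,m}$ are orthonormal for $\nu$. Bessel's inequality
implies that $\int_{P_j} e_{\pp,m}\,d\nu \to 0$ along the sequence, for each $j$
and $m$. By Fourier inversion on $\mu_n^\Delta$, for each $j>1$ the measure of
\[
	P_j' := \{\, \qq \in P_j :
	(\delta x_1(\pp)/\qq) = \ell_{1j\delta} \text{ for all $\delta$} \,\}
\]
tends to $n^{-\#\Delta}\nu(P_j)>0$. (Conjugates of $\pp$ are excluded from
$P_j'$.) Choose $\pp_1=\pp$ so that all the $P_j'$ have positive measure, and
apply induction to $P_2',\ldots,P_r'$.
\end{proof}

\subsection{Some linear algebra}
\label{S:linear algebra}

Fix a subset $\calC \subseteq M$ that generates $M$ as an abelian group. Let
$c_1,\ldots,c_r$ be a list in which each element of $\calC$ occurs three times.
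For $i \ne j$, $\delta \in \Delta$, and $\zeta \in \mu_n$, let
$z(i,j,\delta,\zeta) \in A^r$ be the vector with
\[
	\text{$j$th coordinate } (\delta c_i)(\zeta), \qquad
	\text{$i$th coordinate } \delta^{-1}(c_j(\zeta)),
\]
and all other coordinates $0$. Then
$z(i,j,\delta,\zeta)=z(j,i,\delta^{-1},\delta^{-1}\zeta)$. So these vectors
generate the image of the homomorphism
\[
	\Phi \colon \prod_{i<j} \mu_n^\Delta \to A^r, \qquad
	(\ell_{ij\delta}) \mapsto
	\sum_{i<j} \sum_{\delta} z(i,j,\delta,\ell_{ij\delta}).
\]

\begin{lemma}
\label{L:linear algebra}
If $(f_j) \in A^r$ satisfies $\sum_j \langle c_j,f_j \rangle_\omega=0$ for all
$\omega \in \Alt(A)$, then
\[
	(f_j) \in \operatorname{im} \Phi + \prod_j c_j(\mu_n).
\]
\end{lemma}

\begin{proof}
Let $(\psi_j) \in \Hom(A,\Z/n\Z)^r$ be a character of $A^r$ that kills the
subgroup on the right. It suffices to find $\omega \in \Alt(A)$ with
$\psi_j=\langle c_j,- \rangle_\omega$ for all $j$. We are given that
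$\psi_j(c_j(\zeta))=0$, and that
\begin{equation}
\label{E:psi}
	\psi_j\bigl((\delta c_i)(\zeta)\bigr)
	= -\psi_i\bigl(\delta^{-1}(c_j(\zeta))\bigr)
	\qquad\text{for $i \ne j$.}
\end{equation}

Take $\delta=1$ first. If $c_j=c_{j'}$, then \eqref{E:psi} shows that $\psi_j$
and $\psi_{j'}$ agree on $c_i(\mu_n)$ for all $i \notin \{j,j'\}$. These
subgroups generate $A$, so $\psi_j=\psi_{j'}$. Thus we may write
$\psi_j=\psi_{c_j}$, and
\begin{equation}
\label{E:skew}
	\psi_{c'}(c(\zeta)) = -\psi_c(c'(\zeta))
\end{equation}
for all $c,c' \in \calC$. If $\sum m_c c=0$ in $M$, then \eqref{E:skew} shows
that $\sum m_c \psi_c$ kills every $c'(\mu_n)$, and hence is $0$. So
$c \mapsto \psi_c$ extends to a homomorphism on $M$, and \eqref{E:skew} holds for
all $c,c' \in M$.

Since $M \otimes \mu_n \simeq A$, there is a bilinear pairing $\omega$ on $A$
with $\omega(c(\zeta),f)=\zeta^{\psi_c(f)}$. It is skew-symmetric by
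\eqref{E:skew}. It satisfies $\omega(f,f)=1$ for the generators $f=c_j(\zeta)$,
so it is alternating. Comparing \eqref{E:psi} with \eqref{E:skew} gives
$\psi_{\delta c}(f)=\psi_c(\delta^{-1}f)$, so $\omega$ is equivariant.
\end{proof}

\subsection{Classes with cyclic ramification}

Call a class in $\HH^1(K_v,A)$ \defi{$\calC$-cyclic} if it equals
$c \otimes \pi$ for some $c \in \calC$, some split prime $w$ above $v$, and some
uniformizer $\pi$ of $L_w$.

\begin{theorem}
\label{T:cyclic}
Let $L$ be large, and let $\calC$ generate $M$. Let $S$ be a finite set of places
of $K$ containing the archimedean places, the primes dividing $n$, and the primes
ramified in $L$. Let $a_v \in \HH^1(K_v,A)$ for $v \in S$ be such that
\begin{equation}
\label{E:orthogonal}
	\sum_{v \in S} \inv_v b(a_v) = 0 \qquad\text{for all $b \in B_L$.}
\end{equation}
Then there exists $a \in \HH^1(K,A)$ that restricts to $a_v$ at each $v \in S$,
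and is unramified or $\calC$-cyclic at each $v \notin S$.
\end{theorem}

\begin{proof}
\emph{Step 1: the conditions at $S$.}
Let $\calS \subseteq \HH^1(K,A^\vee)$ be the finite group of classes unramified
outside $S$. Each $\chi \in \calS$ restricts to a homomorphism on
$\Gal(\Kbar/L)$. For $c \in \calC$ and $\sigma \in \Gal(\Kbar/L)$, consider the
character
\[
	\phi_{c,\sigma} \colon \calS \to \End(\mu_n)=\Z/n\Z \subset \Q/\Z,
	\qquad \chi \mapsto \chi(\sigma) \circ c .
\]
The common kernel of these characters is $\HH^1(\Delta,A^\vee)$. By
\eqref{E:orthogonal}, the character
$\chi \mapsto \sum_{v \in S} \inv_v(\chi \cup a_v)$ kills this subgroup, so both
it and its negative are sums of characters $\phi_{c,\sigma}$. If $w$ is a split
prime not above $S$, then
$\inv_w(\chi \cup (c \otimes \pi)) = \pm\phi_{c,\Frob_w}(\chi)$. By the
Chebotarev density theorem, we can therefore find a finite set $T$ of split
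primes, lying over distinct primes of $K$ outside $S$, and classes
$c_w \otimes \pi_w$ with $c_w \in \calC$, such that
\[
	\sum_{v \in S} \inv_v(\chi \cup a_v)
	+ \sum_{w \in T} \inv_w(\chi \cup (c_w \otimes \pi_w)) = 0
	\qquad\text{for all $\chi \in \calS$.}
\]
The group $\calS$ is the annihilator of the compact group
$\prod_{v \notin S} \HH^1_{\mathrm{nr}}(K_v,A)$. So the Poitou--Tate sequence
\cite[Theorem~I.4.10]{Mil06} yields $a^0 \in \HH^1(K,A)$ that restricts to $a_v$
at $v \in S$, has the form $c_w \otimes \pi_w+[f_w]$ at $w \in T$, and is
unramified at all other places of $K$.

\emph{Step 2: the conditions at $T$.}
Let $c_1,\ldots,c_r$ be as in Section~\ref{S:linear algebra}. For $w \in T$,
choose $\zeta_{j,w} \in \mu_n$ such that $\sum_j c_j(\zeta_{j,w})=-f_w$. Let
$P_j$ be the set of split primes $\pp$, not above $S$ and not conjugate to a
prime in $T$, having a generator $x$ such that
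\begin{enumerate}[\upshape (i)]
\item $x$ is an $n$th power at every place of $L$ above $S$, and
\item $(x/w)=\zeta_{j,w}$ and $(x/\delta w)=1$ for all $w \in T$ and
$\delta \ne 1$.
\end{enumerate}
Fix such a generator $x_j(\pp)$ for each $\pp \in P_j$. The set $P_j$ contains
all the split primes in some ray class, so $\nu(P_j)>0$.

Given $\pp_j \in P_j$ lying over distinct primes of $K$, put $x_j=x_j(\pp_j)$ and
\begin{equation}
\label{E:a}
	a := a^0 + \sum_j \cores_{L/K}(c_j \otimes x_j).
\end{equation}
The restriction of the sum to $L$ is
$\sum_{j,\delta} \delta c_j \otimes \delta x_j$. By (i), $a$ restricts to $a_v$
at $v \in S$. By (ii), it restricts to $c_w \otimes \pi_w$ at $w \in T$. At
$\pp_j$ it restricts to $c_j \otimes x_j+[f_j]$, where
\begin{equation}
\label{E:f}
	f_j = \Bigl( a^0(\Frob_{\pp_j})
	+ \sum_{\delta \ne 1} (\delta c_j)\bigl((\delta x_j/\pp_j)\bigr) \Bigr)
	+ \sum_{i \ne j} \sum_\delta (\delta c_i)\bigl((\delta x_i/\pp_j)\bigr).
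\end{equation}
At all other places of $K$ it is unramified. If $f_j \in c_j(\mu_n)$, then
$c_j \otimes x_j+[f_j]=c_j \otimes x_j u$ for some local unit $u$, and this is
$\calC$-cyclic. So it remains to choose the $\pp_j$ so that $f_j \in c_j(\mu_n)$
for all~$j$.

\emph{Step 3: the conditions at the new primes.}
The term in large parentheses in \eqref{E:f} depends only on $j$ and $\pp_j$.
Replace $P_j$ by a subset of positive measure on which it is a constant $g_j$.
For $i<j$, put $\ell_{ij\delta}=(\delta x_i/\pp_j)$. By (i) and the power
reciprocity law,
\[
	(\delta^{-1}x_j/\pp_i) = \delta^{-1}\bigl((x_j/\delta\pp_i)\bigr)
	= \delta^{-1}\ell_{ij\delta}.
\]
Thus \eqref{E:f} becomes
\begin{equation}
\label{E:f and Phi}
	(f_j) = (g_j) + \Phi(\ell).
\end{equation}

Make any one choice of the $\pp_j$. For $\omega \in \Alt(A)$, the local
invariants of $b_\omega(a) \in \Br K$ sum to $0$. Those at $S$ sum to $0$ by
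\eqref{E:orthogonal}, and the others are given by Lemma~\ref{L:local values}.
Hence $\sum_j \langle c_j,f_j \rangle_\omega=0$. By Lemma~\ref{L:linear algebra}
and \eqref{E:f and Phi}, there exists $\ell'$ such that
\[
	(g_j)+\Phi(\ell') \in \prod_j c_j(\mu_n).
\]
Lemma~\ref{L:symbols} provides a second choice of the $\pp_j$ for which
$\ell=\ell'$. For this choice, the class \eqref{E:a} has all the required
properties.
\end{proof}

\begin{remark}
Requiring the decomposition group to equal the inertia group is the condition
used by Scholz, Reichardt, and Shafarevich to construct solvable extensions; see
\cite[Chapter~IX]{NSW08}. The symbols $(\delta x_j/\pp_j)$ are spins in the sense
of \cite{FIMR13}, and we make no attempt to control them. The device of fixing
such symbols by the pigeonhole principle and cancelling them with further primes
appears in the proof of Shafarevich's theorem, and in the doubling method of
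\cite{KLR05}. For graphs of residue symbols similar to those in
Lemma~\ref{L:symbols}, see \cite{KP23}.
\end{remark}

%****************************************************************************
\section{Ramified covers}

\subsection{Brauer classes and inertia types}

Let $X,U,A,V,\lambda$ be as in the introduction, and view $A$ as a
$\Gamma$-module. The map $V_\Kbar \to U$ is a profinite \'etale torsor under
$A \rtimes \Gamma$, so it induces a homomorphism
\[
	\lambda^* \colon \HH^2(A \rtimes \Gamma,\Kbar^\times) \to \Br U .
\]
We normalize the action so that $(\lambda^* b)(P)=b(\lambda(P))$ for every
field-valued point $P$ of $U$. Following \cite{Dem21}, where it is denoted
$\Br^{\mathrm{ram}}_\lambda X$, define
\[
	\Br_\lambda X := (\operatorname{im} \lambda^*) \cap \Br X .
\]
If $(\lambda(P_v))_v$ comes from $a \in \HH^1(K,A)$, then
$\sum_v \inv_v (\lambda^*b)(P_v)=\sum_v \inv_v b(a)=0$. Taking closures gives
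\eqref{E:inclusion}.

At each prime divisor of $X_\Kbar$, the class $\lambda$ has a residue in $M$. Let
$\calC$ be the set of nonzero residues. The \defi{inertia groups} of $\lambda$
are the subgroups $c(\mu_n)$ for $c \in \calC$. They generate a
$\Gamma$-submodule $A_0 \subseteq A$. Call $\lambda$ \defi{fully ramified} if
$A_0=A$, or equivalently if $\calC$ generates $M$. In that case $V$ is
geometrically connected.

\begin{lemma}
\label{L:local points}
Suppose that $V$ is geometrically connected. Fix an integral model $\mathcal{U}$
of $U$.
\begin{enumerate}[\upshape (a)]
\item
For all but finitely many $v$, every unramified class in $\HH^1(K_v,A)$ lies in
$\lambda(\mathcal{U}(\mathcal{O}_v))$.
\item
There is a finite extension $L_0/K$, over which $A$ and $\mu_n$ are constant,
with the following property. For all but finitely many primes $w$ of $L_0$, the
set $\lambda(U(L_{0,w}))$ contains $c \otimes \pi$ for every $c \in \calC$ and
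every uniformizer $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
For large $v$, the twist of $V$ by an unramified class has a smooth model whose
special fiber is geometrically isomorphic to that of $V$. By the Lang--Weil
estimate, which is uniform in the twist, and Hensel's lemma, this model has an
$\mathcal{O}_v$-point.
\item
It suffices to treat one $c$, the residue at a divisor $D$. Choose a smooth curve
$Z \to X_\Kbar$ meeting $D$ transversally at a point $P \in Z$ that maps to a
smooth point of $(X-U)_\Kbar$. After shrinking $Z$, we may assume that $Z-\{P\}$
maps into $U_\Kbar$, and that there is an \'etale map
$t \colon Z \to \mathbb{A}^1$ vanishing only at $P$. The class
$\lambda-c \otimes t$ on $Z-\{P\}$ has residue $0$ at $P$, so it extends to a
class $\eta \in \HH^1(Z,A)$. Choose $L_0$ so that all these data are defined over
$L_0$ and $\eta(P)=0$, and spread them out. For large $w$, Hensel's lemma gives
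an integral point $Q$ of $Z$ with $Q \equiv P \pmod w$ and $t(Q)=\pi$. Then
$\eta(Q)=\eta(P)=0$, so $\lambda(Q)=c \otimes \pi$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Fully ramified torsors}

We use Harari's formal lemma \cite{Har94} in the form given in
\cite[Theorem~13.4.3]{CTS21}: if $B \subseteq \Br U$ is a finite subgroup,
$(P_v) \in U(\Ad)$ is orthogonal to $B \cap \Br X$, and $S$ is a finite set of
places, then there exists $(Q_v) \in U(\Ad)$ orthogonal to $B$ with $Q_v=P_v$ for
all $v \in S$.

\begin{theorem}
\label{T:fully ramified}
If $\lambda$ is fully ramified, then
$X(\Ad)^\lambda = X(\Ad)^{\Br_\lambda X}$.
Moreover, this set is cut out by a finite subgroup of $\Br_\lambda X$, so it is
open and closed in $X(\Ad)$.
\end{theorem}

\begin{proof}
Choose a large $L$ containing the field $L_0$ of Lemma~\ref{L:local points}, and
let $B=\lambda^* B_L$. By \eqref{E:inclusion}, it suffices to show that
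$X(\Ad)^{B \cap \Br X} \subseteq X(\Ad)^\lambda$. The first set is open, the
second is closed, and $U(\Ad)$ is dense in $X(\Ad)$. So we need only consider a
point $(P_v) \in U(\Ad)$ orthogonal to $B \cap \Br X$.

Let $S_1$ be a finite set of places. The formal lemma gives $(Q_v) \in U(\Ad)$
that is orthogonal to $B$ and agrees with $(P_v)$ on $S_1$. Put
$a_v=\lambda(Q_v)$. Choose a finite $S \supseteq S_1$ as in
Theorem~\ref{T:cyclic}, containing also the places at which $a_v$ is ramified and
the places at or below the exceptions in Lemma~\ref{L:local points}. By
Lemma~\ref{L:local values}\eqref{I:unramified}, the condition
\eqref{E:orthogonal} holds. Let $a$ be the class given by
Theorem~\ref{T:cyclic}.

For $v \in S$, let $R_v=Q_v$. For $v \notin S$, Lemma~\ref{L:local points} gives
$R_v \in U(K_v)$ such that $\lambda(R_v)$ is the restriction of $a$, with $R_v$
integral whenever $a$ is unramified at $v$. Then $(R_v)$ lies in
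$U(\Ad)^\lambda$ and agrees with $(P_v)$ on $S_1$. Since $S_1$ was arbitrary,
$(P_v) \in X(\Ad)^\lambda$.
\end{proof}

\begin{corollary}
\label{C:Harari}
If $\lambda$ is fully ramified and $\Alt(A)=0$, then $X(\Ad)^\lambda$ is cut out
by the classes $\chi \cup \lambda$ that lie in $\Br X$. The condition
$\Alt(A)=0$ holds if $A$ is cyclic, with any Galois action, or if $K=\Q$ and $A$
is constant of odd order.
\end{corollary}

\begin{proof}
For the trivial pairing take the theta group $\Kbar^\times \times A$. Then $B_L$
consists of classes $b_\chi$, and the proof of Theorem~\ref{T:fully ramified}
gives the result.
\end{proof}

\begin{remark}
\label{R:earlier}
Corollary~\ref{C:Harari} gives a positive answer to Harari's question in these
cases. For $A=\mu_n$, under hypotheses on the ramification, a positive answer
follows from \cite[Theorem~14.2.25]{CTS21}, and the analogue for tori is
\cite[Proposition~3.1]{BMS14}; see \cite[\S1]{Dem21}.

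If $V$ has a rationally connected compactification, then the inclusion
$X(\Ad)^{\Br X} \subseteq X(\Ad)^\lambda$ follows from the solvable descent
theorem of Demeio \cite[Theorem~4.3]{Dem26}, which extends work of Y.~Harpaz and
O.~Wittenberg~\cite{HW24}. Those theorems allow nonabelian groups, and they also
control the Brauer--Manin obstruction on the twists of $V$.
Theorem~\ref{T:fully ramified} does neither, but it holds for varieties of any
geometric type.
\end{remark}

\subsection{Torsors with an \'etale subcover}

By purity of the branch locus, $V/A_0 \to U$ extends to a torsor
$\rho \colon Y \to X$ under $A/A_0$. For $a \in \HH^1(K,A)$, let $V^a \to U$ be
the twist with class $\lambda-a$, and let $\rho^a \colon Y^a \to X$ be the
corresponding twist of $\rho$. Then $V^a$ is a torsor under $A_0$ over a dense
open subset of $Y^a$. Let $\lambda_a$ be its class.

\begin{theorem}
\label{T:general}
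If $V$ is geometrically connected, then
\[
	X(\Ad)^\lambda = \bigcup_{a \in \HH^1(K,A)}
	\rho^a\left( Y^a(\Ad)^{\Br_{\lambda_a} Y^a} \right).
\]
\end{theorem}

\begin{proof}
Each $Y^a$ is smooth, proper, and geometrically integral. Since $\rho^a$ is
\'etale, $\lambda_a$ has the same inertia groups as $\lambda$, so it is fully
ramified. By Theorem~\ref{T:fully ramified} and the compactness of $Y^a(\Ad)$,
the term indexed by $a$ is the closure of the union of the images of
$V^{a'}(\Ad)$, where $a'$ ranges over the classes having the same image as $a$ in
$\HH^1(K,A/A_0)$. Since $X$ is proper, only finitely many twists of $\rho$ have
adelic points \cite[Proposition~5.3.2]{Sko01}. So the right side is a finite
union of such closures, and hence is the closure of $U(\Ad)^\lambda$.
\end{proof}

\subsection{Commutative algebraic groups}

The definition of $X(\Ad)^\lambda$ makes sense for $\lambda \in \HH^1(U,G)$,
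where $G$ is any commutative algebraic group over $K$. Let $X(\Ad)^{\et,\Br}$ be
the \'etale--Brauer set \cite[\S3]{Poo10}. It consists of the adelic points that,
for every torsor over $X$ under a finite group scheme, lift to a point in the
Brauer--Manin set of some twist.

\begin{lemma}
\label{L:lifting}
Let $Y$ be smooth, proper, and geometrically integral, with
$Y(\Ad)^{\Br Y} \ne \emptyset$. Let $A' \subseteq A$ be finite $\Gamma$-modules.
If a class in $\HH^1(K,A/A')$ lifts to $\HH^1(K(Y),A)$, then it lifts to
$\HH^1(K,A)$.
\end{lemma}

\begin{proof}
The obstruction $u \in \HH^2(K,A')$ dies on a dense open subset of $Y$, so it is
locally trivial. Embed $A'$ in a quasi-trivial torus $R$, and let $T=R/A'$. For
every field $F \supseteq K$, the sequence
\[
	0 \to \HH^1(F,T) \to \HH^2(F,A') \to \HH^2(F,R)
\]
is exact. Since $\Sha^2(K,R)=0$, the class $u$ comes from a torsor $Z$ under $T$,
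and $Z$ has a $K(Y)$-point. Let $Z^c$ be a smooth compactification of $Z$. The
rational map $Y \dashrightarrow Z^c$ is defined in codimension~$1$, so it pulls
$\Br Z^c$ back into $\Br Y$. Since $\Br Z^c$ is finite modulo constants, it
follows that $Z^c(\Ad)^{\Br Z^c} \ne \emptyset$. The Brauer--Manin obstruction is
the only obstruction to the Hasse principle for torsors under tori
\cite[Corollaire~8.7]{San81}. So $Z$ is trivial, and $u=0$.
\end{proof}

\begin{corollary}
\label{C:etale Brauer}
For every commutative algebraic group $G$ and every $\lambda \in \HH^1(U,G)$, we
have $X(\Ad)^{\et,\Br} \subseteq X(\Ad)^\lambda$. If $X_\Kbar$ is simply
connected, then $X(\Ad)^{\Br X} \subseteq X(\Ad)^\lambda$.
\end{corollary}

\begin{proof}
We may assume that $X(\Ad)^{\Br X} \ne \emptyset$. We may shrink $U$, subtract a
constant class from $\lambda$, or replace $\lambda$ by a lift to a subgroup of
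$G$, since none of these operations enlarges the descent set.

The group $\HH^1(K(X),G^0)$ is torsion. So for sufficiently divisible $m$, the
sequence $0 \to G[m] \to G \stackrel{m}\to G^0 \to 0$ is exact and $\lambda$
lifts generically to $G[m]$. Thus we may assume that $G$ is a finite group $A$.
Let $A' \subseteq A$ be the image of $\pi_1(U_\Kbar)$. The image of $\lambda$ in
$\HH^1(U,A/A')$ is constant, and by Lemma~\ref{L:lifting} it lifts to
$\HH^1(K,A)$. After subtracting this lift, we may replace $A$ by $A'$. So we may
assume that $V$ is geometrically connected.

If $X_\Kbar$ is simply connected, then $A_0=A$, and
Theorem~\ref{T:fully ramified} applies. In general, a point of
$X(\Ad)^{\et,\Br}$ lifts to the Brauer--Manin set of the twist of $Y$ by some
$\bar a \in \HH^1(K,A/A_0)$. Over the function field of this twist, $\bar a$ is
the image of $\lambda$. By Lemma~\ref{L:lifting}, $\bar a$ lifts to
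$\HH^1(K,A)$, and Theorem~\ref{T:general} applies.
\end{proof}

\subsection{An obstruction not explained by the Brauer group}

Let $K=\Q$ and $d=1+t^2$. Consider the algebra
\[
	R := \Q[t,d^{-1}][e,\theta]/(e^2-d,\ \theta^2-f),
	\qquad\text{where } f := -e(e+t).
\]
Since $(e+t)(e-t)=1$, the map $(e,\theta) \mapsto (-e,(e-t)\theta)$ is an
automorphism of order $4$. It makes $R$ a $\Z/4\Z$-torsor over $\Q[t,d^{-1}]$.
Let $\chi$ be its class, and let $\mathrm{Nm}$ be its norm form, in four
variables $\xi$. Put
\[
	g := x^2+2t^4-2, \qquad h := 1-g .
\]
Let $U$ be the smooth, geometrically integral fivefold
\[
	s^2=(1+t^2)(1+2t^2) \ne 0, \qquad \mathrm{Nm}(\xi)=gh \ne 0,
\]
and let $X$ be a smooth compactification of $U$. Let
$\lambda \in \HH^1(U,\Z/4\Z \times \Z/2\Z)$ be given by $\chi$ and $\sqrt{g}$.
None of $d$, $g$, $dg$ is a square in $\overline{\Q}(U)$, so the torsor is
geometrically connected.

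\begin{theorem}
\label{T:example}
For these $X$ and $\lambda$, we have $X(\Ad)^\lambda=\emptyset$ and
$X(\Ad)^{\Br X} \ne \emptyset$.
\end{theorem}

\begin{proof}
\emph{The descent set.}
Suppose that $(P_v) \in U(\Ad)^\lambda$. Then the values $d(P_v)$ come from one
class in $\Q^\times/\Q^{\times 2}$, which is positive. If $v_p(d)$ were odd at
some $P_p$, then it would be positive, so $1+2t^2=2d-1$ would be a unit,
contradicting $s^2=d(2d-1)$. So the class is trivial, and we may choose
$e \in \Q_v$ at each $P_v$.

The fiber of $R$ at $P_v$ is then $\Q_v[\sqrt f] \times \Q_v[\sqrt f]$. Hence the
values of $f$, like those of $g$, come from one class in
$\Q^\times/\Q^{\times 2}$, and Hilbert reciprocity gives $\prod_v (f,g)_v=1$. The
norm equation gives $(f,g)_v=(f,h)_v$. We now compute these symbols.
\begin{itemize}
\item
Let $v=\infty$. Then $f<0$, so $gh>0$. Since $g+h=1$, we have $g>0$, and the
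symbol is~$1$.
\item
Let $p$ be odd, with $v_p(t) \ge 0$. If $v_p(x)<0$, then $g$ is a square. Assume
now that $v_p(x) \ge 0$. If $e$ is a unit, then so are $f$ and one of $g,h$. If
$e$ is not a unit, then $t^4 \equiv 1$ and $g \equiv x^2 \pmod p$, so one of
$g,h$ is a square. In all cases the symbol is~$1$.
\item
Let $p$ be odd, with $v_p(t)<0$. Taking $e \in t(1+p\Z_p)$ shows that
$f \in -2\,\Q_p^{\times 2}$. If $-2$ is not a square, then
$v_p(g)=v_p(x^2+2t^4)$ is even. Either way the symbol is~$1$.
\item
Let $p=2$. Since $1+2t^2$ is a square, $v_2(t) \ge 0$. Since $1+t^2$ is a square,
$v_2(t) \ge 2$. Thus $f \equiv -1 \pmod 4$. If $v_2(x)>0$, then
$h \equiv -1 \pmod 4$, and if $v_2(x)=0$, then $g \equiv -1 \pmod 4$; in both
cases the symbol is $-1$. If $v_2(x)<0$, then $g/x^2 \equiv 1$ and
$h/x^2 \equiv -1 \pmod 4$, contradicting $(f,g)_2=(f,h)_2$.
\end{itemize}
The product of the symbols is $-1$, a contradiction.

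\emph{The Brauer group.}
Let $E$ be the genus~$1$ curve $s^2=(1+t^2)(1+2t^2)$, and let $k=\Q(E)$. The
character $\chi$ has order $4$ over $k$. The polynomials $g,h \in k[x]$ are
irreducible, since $2-2t^4$ and $3-2t^4$ each have a simple zero on $E$.

Let $\alpha \in \Br X$. Over $k(x)$, the variety $\mathrm{Nm}(\xi)=gh$ is
birational to a Severi--Brauer variety, whose Brauer group consists of constant
classes \cite[\S7.1]{CTS21}. So $\alpha$ is the pullback of some
$\gamma \in \Br k(x)$. Since $\alpha$ is unramified, the residue of $\gamma$ at a
closed point of $\mathbb{P}^1_k$ dies in the function field of each reduced
component of the fiber. Away from $gh=0$, the fibers are torsors under a torus
(at $\infty$, replace $\xi$ by $\xi/x$), so the residues there are $0$. At $g=0$
and at $h=0$, the fiber $\mathrm{Nm}(\xi)=0$ is geometrically a union of four
hyperplanes, each defined over the splitting field of $\chi$. So the residues
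there are multiples of $\chi$. Since $\Br \mathbb{A}^1_k=\Br k$, we obtain
\[
	\gamma=\gamma_0+(\chi,g^i h^j)
\]
for some $\gamma_0 \in \Br k$ and $i,j \in \Z$. The residue at $\infty$ is
$\pm 2(i+j)\chi$, so $i \equiv j \pmod 2$. On $U$ we have $(\chi,gh)=0$, and
$(\chi,g^2)$ is the quaternion algebra $(d,g)$. Thus $\alpha$ is $\gamma_0$ or
$\gamma_0+(d,g)$.

The fiber $U_O$ of $U \to E$ above the rational point $O$ given by $(t,s)=(0,1)$
is
\[
	(y_1^2+z_1^2)(y_2^2+z_2^2)=(x^2-2)(3-x^2) \ne 0 .
\]
It is smooth and geometrically integral, and the pullback of $\gamma_0$ lies in
$\Br U$, so $\gamma_0$ is unramified at $O$. Since $d(O)=1$, the restriction of
$\alpha$ to $U_O$ is the constant class $\gamma_0(O)$. Hence
$\prod_v U_O(\Q_v) \subseteq X(\Ad)^{\Br X}$. This product is nonempty: take
$x=3/2$ at $\infty$, $x=0$ at $2$, and $x=1/p$ at each odd prime $p$.
\end{proof}

\begin{remark}
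In this example $A_0 \simeq (\Z/2\Z)^2$. The symbol $(f,g)$ comes from the
nonzero alternating pairing on $A_0$, which does not extend to $A$. The fiber
$U_O$ is stably birational to the surface of V.~Iskovskikh~\cite{Isk71}. The idea
of placing such a surface in a family over a curve, so that its Brauer class does
not extend to the total space, is due to B.~Poonen~\cite{Poo10}. Descent along
\'etale torsors over $X$ can also go beyond the Brauer--Manin
obstruction~\cite{Sko99}, but only for noncommutative groups.
\end{remark}

\begin{thebibliography}{FIMR13}

\bibitem[BMS14]{BMS14}
T.~D. Browning, L.~Matthiesen, and A.~N. Skorobogatov,
\emph{Rational points on pencils of conics and quadrics with many degenerate
fibers}, Ann. of Math. (2) \textbf{180} (2014), 381--402.

\bibitem[CTSa87]{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{La descente sur les vari\'et\'es rationnelles, II},
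Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[CTSk21]{CTS21}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov,
\emph{The Brauer--Grothendieck group},
Ergeb. Math. Grenzgeb. (3), vol.~71, Springer, 2021.

\bibitem[Dem21]{Dem21}
J.~L. Demeio,
\emph{Ramified descent and transcendental Brauer--Manin obstruction},
arXiv:2112.00843.

\bibitem[Dem26]{Dem26}
J.~L. Demeio,
\emph{Solvable descent and the Grunwald problem for solvable groups},
arXiv:2604.18099.

\bibitem[FIMR13]{FIMR13}
J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin,
\emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem[Har94]{Har94}
D.~Harari, \emph{M\'ethode des fibrations et obstruction de Manin},
Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem[HW24]{HW24}
Y.~Harpaz and O.~Wittenberg, \emph{Supersolvable descent for rational points},
Algebra Number Theory \textbf{18} (2024), 787--814.

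\bibitem[Isk71]{Isk71}
V.~A. Iskovskikh,
\emph{A counterexample to the Hasse principle for systems of two quadratic forms
in five variables}, Mat. Zametki \textbf{10} (1971), 253--257.

\bibitem[KLR05]{KLR05}
C.~Khare, M.~Larsen, and R.~Ramakrishna,
\emph{Constructing semisimple $p$-adic Galois representations with prescribed
properties}, Amer. J. Math. \textbf{127} (2005), 709--734.

\bibitem[KP23]{KP23}
P.~Koymans and C.~Pagano,
\emph{Two-step nilpotent extensions are not anabelian}, arXiv:2301.10342.

\bibitem[Mil06]{Mil06}
J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[MS21]{MS21}
A.~Morgan and A.~Smith,
\emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields},
2nd ed., Grundlehren Math. Wiss., vol.~323, Springer, 2008.

\bibitem[Poo10]{Poo10}
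B.~Poonen,
\emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers},
Ann. of Math. (2) \textbf{171} (2010), 2157--2169.

\bibitem[PR11]{PR11}
B.~Poonen and E.~Rains,
\emph{Self cup products and the theta characteristic torsor},
Math. Res. Lett. \textbf{18} (2011), 1305--1318.

\bibitem[San81]{San81}
J.-J. Sansuc,
\emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires
sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981), 12--80.

\bibitem[Sko99]{Sko99}
A.~N. Skorobogatov, \emph{Beyond the Manin obstruction},
Invent. Math. \textbf{135} (1999), 399--424.

\bibitem[Sko01]{Sko01}
A.~N. Skorobogatov, \emph{Torsors and rational points},
Cambridge Tracts in Math., vol.~144, Cambridge Univ. Press, 2001.

\bibitem[Zar74]{Zar74}
Yu.~G. Zarhin, \emph{Noncommutative cohomology and Mumford groups},
Mat. Zametki \textbf{15} (1974), 415--419.

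\end{thebibliography}

\end{document}
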